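\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\slhat}{\widehat{\mathfrak{sl}}_\ell}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Deg}{Deg}

\begin{document}
\title[Frobenius and Hecke algebras]{The Frobenius morphism of $\slhat$ and the
Hecke algebras of type $G(r,d,n)$ in every characteristic}
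\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grojnowski described the irreducible modules and the Grothendieck groups of the
affine and cyclotomic Hecke algebras in terms of $\slhat$. We show that in
characteristic $p$ this description is compatible with the quantum Frobenius
morphisms of $p$-power order: the kernel of each is spanned by a subset of the
$p$-canonical basis.

We also parameterise the irreducible modules of the Hecke algebras of type
$G(r,d,n)$ over any algebraically closed field, including those whose
characteristic divides $d$. When $d$ is a power of $p$, their Grothendieck
groups are sums of Frobenius twists of integrable modules. Examples show that no
other order of Frobenius is allowed, and that the basis induced on a Frobenius
twist need not be the $p$-canonical one.
\end{abstract}

\maketitle

\section{Introduction}

We study the affine Hecke algebra $H_n$ of $GL_n$, its cyclotomic quotients
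$H_n^\lambda$, and their subalgebras attached to the complex reflection groups
$G(r,d,n)$. The ground field $R$ has characteristic $p$, and the parameter $q$
has order $\ell$.

Grojnowski \cite{Gr} proved that the dual of $\bigoplus_n K(H_n^\lambda)$ is an
integral form of the integrable $\slhat$-module $V(\lambda)$, and that the
irreducible modules form its crystal $B(\lambda)$. He called the basis dual to
the irreducibles the {\it $p$-canonical basis}. These theorems have since been
given graded versions \cite{BK2}, and extended to the quiver Hecke algebras of
all symmetrizable Kac--Moody algebras \cite{KL,Ro,LV,KK,We}. None of these
statements involves $p$. We show that $p$ enters through the Frobenius morphism.

Let $N$ be a power of $p$. Kashiwara \cite{Ks} defined an embedding of crystals
$S_N:B(\lambda)\to B(N\lambda)$. Lusztig \cite{Lu} defined a quantum Frobenius
morphism (see also \cite{Mc}), which maps the Weyl module of highest weight
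$N\lambda$ at a root of unity onto $V(\lambda)$. Our first main result, theorem
\ref{thm-frob}, says that this map kills the $p$-canonical basis vectors outside
the image of $S_N$, and carries the others to a basis. So the $p$-canonical
basis descends to the Frobenius twists of the integrable modules, as well as to
the integrable modules themselves. The theorem holds for every symmetric Cartan
matrix. The usual canonical basis is not compatible with the Frobenius morphism,
as Baumann found \cite{Ba}. For $\mathfrak{sl}_2$ the morphism was categorified
by Qi \cite{Qi}.

The image of $S_N$ has a Hecke theoretic meaning. The algebra $H_n$ is graded by
total degree in the $X_a$, and $S_N$ picks out the irreducible modules which
admit a compatible $\Z/N$-grading. This is what is needed to restrict them to
the Hecke algebra of $G(r,d,n)$. The irreducible modules of that algebra were
classified by Genet and Jacon \cite{GJ} and counted by Hu \cite{Hu}, following
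work of Ariki \cite{Ar} and, in type $D$, of Geck \cite{Ge}. These authors
require a primitive $d$th root of unity in $R$. Theorem \ref{thm-param} removes
this hypothesis. As far as we know it is new even for type $D_n$ in
characteristic $2$. It also covers the Hecke algebra of the affine Coxeter group
of type $A_{n-1}$ when $p$ divides $n$.

When $d$ is a power of $p$ we identify the Grothendieck group too. Theorem
\ref{thm-sector} splits it into $d$ pieces, one for each complex $d$th root of
unity. The piece attached to a root of order $N$ is dual to $V(\lambda/N)$, and
the $N$th divided powers of the restriction functors act on it as Chevalley
generators. The case $N=d=1$ of these three theorems is the result of \cite{Gr},
which we use and do not reprove.

The method is to twist an irreducible module by a formal parameter $z$, and to
take traces. The traces span a ring $R[z^m]$, and we call $m$ the {\it period}
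of the module. In section \ref{sec-period} we bound the period from below using
induced modules, and from above using Jordan blocks. The two bounds agree.

It is natural to ask for more: that $N$ be arbitrary, or that the Frobenius
morphism carry the surviving vectors to the $p$-canonical basis itself. Theorem
\ref{thm-sharp} shows that both statements are false. Its proof is the only
place where we use geometry.

\section{Notation}

Fix an algebraically closed field $R$ of characteristic $p\ge0$. If $p=0$, the
only ``power of $p$'' is $1$. Fix $q\in R^\times$, $q\ne1$, of order
$\ell\le\infty$. Modules are finite dimensional unless they depend on a formal
parameter, and duals of Grothendieck groups are graded duals.

A {\it quiver} is locally finite and without loops. It has vertex set $I$, and
$m_{ij}$ arrows from $i$ to $j$. The {\it Hecke quiver} has $I=R^\times$ and
arrows $i\to qi$. Each of its components is the Dynkin diagram of $\slhat$.

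Given $N\ge1$, we let $\xi$ be a complex number such that $\xi^2$ is a primitive
$N$th root of unity and $\xi^N=(-1)^{N+1}$. Every primitive $N$th root of unity
has such a square root, and $\xi^{N^2}=1$.

\section{What we need about the Lie algebra}

Let $U_v$ be Lusztig's $\Z[v^{\pm1}]$-form of the negative part of the quantum
group of a quiver. For a dominant weight $\lambda=(\lambda_i)$ of finite support
put
$$V_v(\lambda)=U_v\Big/\sum_{i}\sum_{a>\lambda_i}U_vf_i^{(a)}.$$
Write $U$, $V(\lambda)$ for the specialisations at $v=1$, and $U_\xi$,
$V_\xi(\lambda)$ for the specialisations to $\Z[\xi]$ at $v=\xi$. (We use highest
weights where \cite{Gr} uses lowest weights.)

A {\it monomial} is an expression $M=f_{i_1}^{(a_1)}\cdots f_{i_k}^{(a_k)}$. It
is {\it $N$-divisible} if $N$ divides every $a_j$. Let $J_N\subset U_\xi$ be the
span of the monomials which are not $N$-divisible. This is a two sided ideal.

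At $v=\xi$ we have \cite[34.1.2]{Lu}
\begin{equation}\label{lucas}
\qbinom{Nm}{Nt}=\binom mt,\qquad \qbinom{Nm}{t}=0\quad\text{if }N\nmid t.
\end{equation}
If $i\ne j$ and $\alpha=m_{ij}+m_{ji}$, the higher Serre relations
\cite[7.1.5]{Lu} give
\begin{equation}\label{serre}
\sum_{r+s=N(\alpha+1)}(-1)^rv^{r(1-N)}f_i^{(r)}f_j^{(N)}f_i^{(s)}=0 .
\end{equation}

Let $B$ be the crystal of $U_v$, and $B(\lambda)\subset B$ that of
$V_v(\lambda)$. By \cite{Ks} there is an injection $S_N:B\to B$ which fixes the
highest element, sends $B(\lambda)$ into $B(N\lambda)$, and satisfies
$$S_N(\tilde f_ib)=\tilde f_i^NS_N(b),\qquad
\varepsilon_i(S_Nb)=N\varepsilon_i(b).$$
Fix a sequence $i_1,i_2,\dots$ in which each vertex under consideration occurs
infinitely often. The {\it string} $a(b)=(a_1,a_2,\dots)$ of $b$ is given by
$a_1=\varepsilon_{i_1}(b)$, $a_2=\varepsilon_{i_2}(\tilde e_{i_1}^{a_1}b)$, and
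so on. We recover $b$ by applying
$\tilde f_{i_1}^{a_1}\tilde f_{i_2}^{a_2}\cdots$ to the highest element. Hence
\begin{equation}\label{string}
a(S_Nb)=Na(b),\qquad S_NB=\{b\mid N\text{ divides }a(b)\}.
\end{equation}
If $b$ is not the highest element, let $N(b)$ be the largest power $N$ of $p$
with $b\in S_NB$.

For the Hecke quiver $B$ is the set of aperiodic multisegments, and
$\tilde f_i$ is given by a bracketing rule \cite{LTV,Va}. Multiplying all
multiplicities by $N$ repeats each bracket $N$ times, so this operation is $S_N$.

\section{Hecke algebras and their subalgebras}

\subsection{}
The affine Hecke algebra $H_n$ is the algebra of operators on
$R[X_1^{\pm1},\dots,X_n^{\pm1}]$ generated by the $X_a^{\pm1}$ and
$$T_a=q+\frac{qX_a-X_{a+1}}{X_{a+1}-X_a}\,(1-s_a),\qquad 1\le a<n,$$
where $s_a$ exchanges $X_a$ and $X_{a+1}$. Its quotient by
$\prod_i(X_1-i)^{\lambda_i}$ is $H_n^\lambda$.

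Grade $H_n$ by putting $X_a$ in degree $1$ and $T_a$ in degree $0$. For $d\ge0$
let $H_n^{(d)}$ be the sum of the components with degree in $d\Z$. Thus
$H_n^{(0)}$ is the Hecke algebra of the affine Coxeter group of type $A_{n-1}$.
If $L$ is an $H_n$-module and $z$ is a unit in some $R$-algebra, let $L^z$ be
its twist by $X_a\mapsto zX_a$.

Say $\lambda$ is {\it $d$-admissible}, for $d\ge1$, if
$\prod_i(X-i)^{\lambda_i}$ is a polynomial in $X^d$. Then $H_n^\lambda$ is
$\Z/d$-graded. Its degree zero part $H_n^{\lambda,d}$ is the Hecke algebra of
type $G(r,d,n)$, where $r=\sum\lambda_i$; see \cite{Ar,RR}. If $d$ is a power of
$p$, then $\lambda$ is $d$-admissible precisely when $d$ divides $\lambda$.

\subsection{}\label{sec-klr}
The quiver Hecke algebra $\cR=\cR(\beta)$ acts faithfully on
$\bigoplus_\nu R[x_1,\dots,x_n]e(\nu)$, where $\nu\in I^n$ runs over the words
of content $\beta$. It is generated by the $x_a$, the projections $e(\nu)$, and
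$$\tau_ae(\nu)=\begin{cases}
(x_a-x_{a+1})^{-1}(s_a-1)e(\nu)&\text{if }\nu_a=\nu_{a+1},\\
(x_a-x_{a+1})^{m_{\nu_{a+1}\nu_a}}s_ae(\nu)&\text{otherwise.}\end{cases}$$
It has a grading $\Deg$ in which $x_a$ has degree $2$, and $\tau_ae(\nu)$ has
degree $-2$ or $m_{\nu_a\nu_{a+1}}+m_{\nu_{a+1}\nu_a}$ respectively. We write
$\circ$ for the induction product.

A monomial $M=f_{i_1}^{(a_1)}\cdots f_{i_k}^{(a_k)}$ has a word
$\nu=(i_k^{a_k},\dots,i_1^{a_1})$, divided into $k$ blocks. For a module $Y$, let
$E_MY\subset e(\nu)Y$ be the common kernel of the $\tau_a$ which lie inside the
blocks. We use the following facts from \cite{KL,Ro,LV,KK}.

\begin{enumerate}
\item[(a)] The irreducible modules on which the $x_a$ are nilpotent form the
crystal $B$. We write them $L(b)$, and give them their self-dual gradings.
\item[(b)] There is a perfect pairing of $U_v$ with the Grothendieck group of
graded modules, such that $E_MY$ has graded dimension
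$v^{-\sum a_j(a_j-1)/2}\pair MY$. The $p$-canonical basis $\{P_b\}$ is dual to
$\{L(b)\}$.
\item[(c)] $L(b)$ factors through the cyclotomic quotient for $\lambda$ if and
only if $b\in B(\lambda)$. The remaining $P_b$ span the kernel of
$U_v\to V_v(\lambda)$.
\item[(d)] For $Y\ne0$ let $a(Y)$ be the lexicographically largest sequence with
$$\pair{f_{i_1}^{(a_1)}f_{i_2}^{(a_2)}\cdots}{Y}\ne0.$$
For $Y=L(b)$ it is $a(b)$, and the pairing equals $1$. By the shuffle lemma,
under $\circ$ these sequences add, and the pairings multiply at $v=1$.
\end{enumerate}

For the Hecke quiver, put $X_ae(\nu)=\nu_a(1+x_a)e(\nu)$. Then $H_n$ and $\cR$
generate the same algebra of operators once we adjoin the $e(\nu)$ and power
series in the $x_a$. This identifies $H_n$-modules with nilpotent modules for
the algebras $\cR(\beta)$, compatibly with cyclotomic quotients and crystals
\cite{BK1,Ro}. On $e(\nu)$ with $\nu_a=\nu_{a+1}$, the operator $T_a-q$ is a unit
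times $\tau_a$.

\section{The period of an irreducible module}\label{sec-period}

In this section the quiver is arbitrary and $n\ge1$. The operators $\tau_a$
commute with translation of all the variables. So $\cR[z]$ has an automorphism
$t_z$ which sends $x_a$ to $x_a+z$ and fixes $\tau_a$ and $e(\nu)$. As in
\cite{KKK}, let $Y_z$ be $Y[z]$ with the action twisted by $t_z$. It is graded,
with $\Deg z=2$.

\begin{lemma}\label{lem-period}
Let $L=L(b)$. There is a power $m$ of $p$, the {\rm period} of $L$, with the
following properties.
\begin{enumerate}
\item[(i)] The traces of elements of $\cR$ on $L_z$ form the ring $R[z^m]$.
\item[(ii)] There is a graded isomorphism $g:L[z]/z^m\to L_z/z^m$ of
$\cR[z]$-modules, with $g\equiv1$ modulo $z$.
\item[(iii)] Some $h\in\cR$ has trace $z^m$ on $L_z$, and acts as zero on
$L(b')_z$ for all $b'\ne b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $1\in\cR$ as a sum of orthogonal primitive idempotents of degree zero. An
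idempotent which kills a module $Y$ also kills $Y_z$, as it acts on $Y_z$ by an
idempotent divisible by $z$. Those which do not kill $L$ have rank one on $L$,
kill the other irreducibles, and generate projective modules which are isomorphic
up to shift. So they are the diagonal members of a system of homogeneous matrix
units $e_{ab}\in\cR$.

Let $C$ be the image of $e_{11}\cR e_{11}$ in $\End_{R[z]}(e_{11}L_z)=R[z]$. It
is a graded subalgebra. In the homogeneous basis of $L_z$ given by the matrix
units, the image of $\cR$ is the full matrix algebra over $C$. In particular $C$
is the set of traces. It contains $z^n$, since the central element
$x_1\cdots x_n$ acts by this scalar.

If $h$ has trace $\phi(z)$ on $L_z$, then $t_y(h)$ has trace $\phi(z+y)$. So
$\phi(z+y)\in C[y]$ whenever $\phi\in C$. Let $z^m$ be the lowest positive power
of $z$ in $C$. Then $\binom mj=0$ in $R$ for $0<j<m$, so $m$ is a power of $p$.
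If $z^{am+r}\in C$ with $0\le r<m$, the coefficient of $y^{am}$ in
$(z^m+y^m)^a(z+y)^r$ is $z^r$, and so $r=0$. Thus $C=R[z^m]$, which is (i).

Modulo $z^m$ the matrices of $\cR$ are constant, which gives (ii). For (iii),
take $h\in e_{11}\cR e_{11}$ with image $z^m$.
\end{proof}

For the rest of the section $N$ is a power of $p$.

\begin{prop}\label{prop-lower}
Let $Y$ be a graded module. If $N$ does not divide the period of $L$, the
ungraded multiplicity of $L$ in $Y^{\circ N}$ is divisible by $p$.
\end{prop}

\begin{proof}
Let $m<N$ be the period, and take $h$ as in lemma \ref{lem-period}(iii). Its
trace on $(Y^{\circ N})_z$ is $z^m$ times the multiplicity.

This module is the specialisation of $Y_{z_1}\circ\dots\circ Y_{z_N}$ at
$z_1=\dots=z_N=z$. The intertwiners of \cite[\S1]{KKK} exchange adjacent factors,
and become invertible over $R(z_1,\dots,z_N)$. Indeed, the composite of two
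opposite intertwiners is given by a product of terms $\pm(x_a-x_c)$, one variable
from each factor, and such a term is $\pm(z_j-z_{j+1})$ plus a nilpotent
operator. So the trace of $h$ is a symmetric polynomial in $z_1,\dots,z_N$.

The $j$th elementary symmetric polynomial specialises to $\binom Njz^j$, which
is zero for $0<j<N$. So the trace on $(Y^{\circ N})_z$ lies in $R[z^N]$, and
therefore vanishes.
\end{proof}

\begin{prop}\label{prop-upper}
If $N$ divides the period of $L$, and the monomial $M$ is not $N$-divisible, then
$\pair ML$ vanishes at $v=\xi$.
\end{prop}

\begin{proof}
Choose a block of $M$ whose size $a$ is not divisible by $N$, and let $m<N$ be
the largest power of $p$ dividing $a$. Then $W=E_ML$ is a graded module for the
ring $\Lambda$ of symmetric polynomials in the $a$ variables of this block.

Setting all these variables equal to $y$ maps $\Lambda$ onto $R[w]$, where
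$w=y^m$. This is because $\binom aj=0$ unless $m$ divides $j$, while
$\binom am\ne0$. Let $\mathfrak a$ be the kernel. It is homogeneous and stable
under translation, and $t_z(w)=w+z^m$. The quotients
$W_r=\mathfrak a^rW/\mathfrak a^{r+1}W$ are graded $R[w]$-modules, and it is
enough to show that each has graded dimension zero at $v=\xi$.

Put $\cO=R[z]/z^N$. As $t_z$ fixes the $\tau_a$ and $e(\nu)$, the map $g$ of
lemma \ref{lem-period}(ii) preserves $W\otimes\cO$. It induces an automorphism of
$W_r\otimes\cO$ which is semilinear for $w\mapsto w+z^m$. Hence the Fitting
ideals of this $\cO[w]$-module are stable under that substitution.

Write $W_r$ as a sum of graded Jordan blocks, of sizes $k_1\le k_2\le\cdots$.
The Fitting ideals are generated by the powers $w^k$ with $k=k_1+\dots+k_j$. So
$(w+z^m)^k=w^k$ in $\cO[w]$. Write $k=p^ck'$ with $k'$ prime to $p$. The left
side contains the term $k'w^{k-p^c}z^{mp^c}$, so $N$ divides $mk$. Thus $N$
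divides every $mk_j$. The $j$th block has graded dimension
$(1-v^{2mk_j})/(1-v^{2m})$ up to a power of $v$, and this vanishes at $\xi$.
\end{proof}

\section{Restriction to $H_n^{(d)}$}

We return to the Hecke quiver. The first lemma is standard Clifford theory (compare
\cite{RR}). We include the proof to show that it needs no roots of unity.

\begin{lemma}\label{lem-cliff}
Let $L$ be an irreducible $H_n$-module, $n\ge1$.
\begin{enumerate}
\item[(i)] There is an integer $s=s(L)$ such that $L=\bigoplus_{j\in\Z/s}L_j$,
where the $L_j$ are distinct irreducible $H_n^{(0)}$-modules and
$X_1L_j=L_{j+1}$.
\item[(ii)] For an indeterminate $z$, the traces of $H_n$ on $L^z$ form the ring
$R[z^{\pm s}]$.
\item[(iii)] Over $H_n^{(d)}$, $L$ is a sum of $\gcd(d,s)$ distinct irreducibles.
Another irreducible $L'$ shares one of these summands if and only if
$L'\simeq L^\zeta$ for some $\zeta\in R^\times$ with $\zeta^d=1$.
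\item[(iv)] Every irreducible $H_n^{(d)}$-module occurs in some $L$. Every
irreducible $H_n^{\lambda,d}$-module occurs in an irreducible
$H_n^\lambda$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
The degree $j$ part of $H_n$ is $H_n^{(0)}X_1^j$, and $X_1$ normalises
$H_n^{(0)}$. So $L$ is semisimple over $H_n^{(0)}$, and $X_1$ permutes its
isotypic components in a single cycle, say of length $s$. A component
$L_0\otimes W$ is irreducible under $H_n^{(0)}$ and $X_1^{\pm s}$, and $X_1^s$
acts on it as a tensor product of two operators. Hence $\dim W=1$, proving (i).

By the density theorem the degree $j$ part of $H_n$ maps onto
$\bigoplus_a\Hom_R(L_a,L_{a+j})$. This gives (ii) and the first claim of (iii).
For the second, conjugation by $X_1$ acts on $\Hom_{H_n^{(d)}}(L,L')$ with
trivial $d$th power, and an eigenvector is an isomorphism $L^\zeta\to L'$. The
converse is clear.

For (iv), take an irreducible quotient of the induced module. When $d=0$, first
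extend the module to $H_n^{(n)}$ by letting the central element $X_1\cdots X_n$
act as $1$.
\end{proof}

We now compare the two kinds of twist. As operators on polynomials, the
generators of $\cR$ are homogeneous for the ordinary degree $\deg$, in which
$\deg x_a=1$. Put $c(\nu)=\sum_{a<a'}m_{\nu_a\nu_{a'}}$. A generator taking $\nu$
to $\nu'$ satisfies $\Deg=2\deg-c(\nu')+c(\nu)$. So an irreducible $L$ has a
$\Z$-grading $\deg$ with
\begin{equation}\label{twodeg}
\Deg=2\deg-c(\nu)+\text{constant}\qquad\text{on }e(\nu)L.
\end{equation}

\begin{lemma}\label{lem-compare}
The operator $D=(1+z)^{\deg}$ is an isomorphism $L_z\to L^{1+z}$ over $R[[z]]$.
The period of $L$ is the largest power of $p$ dividing $s(L)$.
\end{lemma}

\begin{proof}
Twisting by $1+z$ is conjugation by the substitution $X_a\mapsto(1+z)X_a$. This
commutes with the $s_a$ and $e(\nu)$, and sends $x_a$ to $(1+z)x_a+z$. So it
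multiplies $\tau_ae(\nu)$ by $(1+z)^{\deg\tau_ae(\nu)}$. Applying $t_z$ and then
conjugating by $D$ has the same effect.

It follows that the traces in lemmas \ref{lem-period}(i) and \ref{lem-cliff}(ii)
have the same closure in $R[[z]]$. The closure of $R[(1+z)^{\pm s}]$ is
$R[[z^m]]$, where $m$ is the largest power of $p$ dividing $s$.
\end{proof}

Let $N$ be a power of $p$, and $Y=\bigoplus Y^j$ a $\Z/N$-graded $H_n$-module.
Then $E_MY$ is a graded subspace. Indeed, it is cut out by equations $T_ay=qy$
and $(X_a-\nu_a)^ky=0$, where we may take $k$ to be a large power of $p$ if
$N>1$. Put
$$\chi_M(Y)=\sum_j\xi^{2j}\dim(E_MY)^j.$$

\begin{prop}\label{prop-twisted}
Suppose $N$ divides $s(L)$, and give $L$ the $\Z/N$-grading coming from lemma
\ref{lem-cliff}(i). There is a power $\kappa$ of $\xi$, depending only on the
graded module $L$, such that $\chi_M(L)=\kappa\pair ML|_{v=\xi}$ for all
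monomials $M$.
\end{prop}

\begin{proof}
Let $\pi_j$ be the projection onto $L^j$, and $\cO=R[z]/z^N$. As $(1+z)^N=1$ in
$\cO$, the operator $\sum_j(1+z)^j\pi_j$ is an isomorphism
$L\otimes\cO\to L^{1+z}$. So is $Dg$, by lemmas \ref{lem-period} and
\ref{lem-compare}. By Schur's lemma
$$\sum_j(1+z)^j\pi_j=uDg\qquad\text{for some }u\in\cO^\times.$$
The coefficient of $z^k$ in $g$ lowers $\deg$ by $k$. Hence the right side
preserves the filtration of $L$ by $\deg\le k$, and acts on the $k$th quotient by
$u(1+z)^k$. The elements $(1+z)^j$, $j\in\Z/N$, are a basis of $\cO$. So each
$\pi_j$ preserves the filtration, $u=(1+z)^{j_0}$ for some $j_0$, and the $k$th
quotient lies in degree $k+j_0$. Thus $\chi_M(L)$ is $\xi^{2j_0}$ times the trace
of $\xi^{2\deg}$ on $E_ML$.

By \eqref{twodeg} and \ref{sec-klr}(b), this equals
$\xi^{c(\nu)-\sum a_j(a_j-1)/2}\pair ML|_{v=\xi}$ times a power of $\xi$ which
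does not depend on $M$. If $M$ is not $N$-divisible it is zero, by proposition
\ref{prop-upper}. If $M$ is $N$-divisible, then modulo $N^2$ we have
$c(\nu)\equiv0$ and $\sum a_j(a_j-1)/2\equiv n(N-1)/2$. As $\xi^{N^2}=1$, we are
done.
\end{proof}

\section{The main theorems}

We can now state the results. The first holds for any quiver.

\begin{thm}\label{thm-frob}
Let $N$ be a power of $p$.
\begin{enumerate}
\item[(i)] There is a surjective algebra homomorphism
$\Fr:U_\xi\to U\otimes\Z[\xi]$ which sends $f_i^{(a)}$ to $f_i^{(a/N)}$ if $N$
divides $a$, and to $0$ otherwise. Its kernel is $J_N$, and has basis
$\{P_b\mid b\notin S_NB\}$.
\item[(ii)] It induces a surjection
$V_\xi(N\lambda)\to V(\lambda)\otimes\Z[\xi]$, under which $e_i^{(a)}$
corresponds to $e_i^{(a/N)}$ or $0$ in the same way. The vectors $P_{S_Nb}$, for
$b\in B(\lambda)$, map to a basis. All the other $p$-canonical basis vectors map
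to zero.
\end{enumerate}
\end{thm}

The map $\Fr$ is Lusztig's; the new assertions are those about the basis.

The other two theorems concern the Hecke quiver. The group $R^\times$ acts on it
by multiplication, and so acts on $B$. Twisting by $\zeta$ multiplies the
eigenvalues of the $X_a$ by $\zeta$, so $L(b)^\zeta=L(\zeta b)$. For $n\ge1$ the
stabiliser of $b$ in $R^\times$ is finite, and we write $s'(b)$ for its order.

\begin{thm}\label{thm-param}
Let $n\ge1$ and $d\ge0$. The restriction of $L(b)$ to $H_n^{(d)}$ is a direct sum
of
$$\gcd\bigl(d,\;s'(b)N(b)\bigr)$$
irreducible modules. As $b$ runs through representatives for the orbits of
$\{\zeta\in R^\times\mid\zeta^d=1\}$ on the elements of $B$ of height $n$, each
irreducible $H_n^{(d)}$-module arises exactly once. If $\lambda$ is
$d$-admissible, the orbits in $B(\lambda)$ give the irreducible
$H_n^{\lambda,d}$-modules.
\end{thm}

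Now let $d$ be a power of $p$ dividing $\lambda$. As $X_1$ is a unit of degree
one, $H_n^{\lambda,d}$-modules are the same as $\Z/d$-graded
$H_n^\lambda$-modules; for $n=0$ we take this as the definition. The grading shift
$t$ acts on $K=\bigoplus_nK(H_n^{\lambda,d})$, with $t^d=1$. So $K\otimes\C$ is
the direct sum of the eigenspaces $K_\omega$ of $t$, where $\omega^d=1$.

Let $E_i^{(a)}Y$ be the subspace of $Y$ on which $X_{n-a+1},\dots,X_n$ have
generalised eigenvalue $i$, and $T_{n-a+1},\dots,T_{n-1}$ act as $q$. This is the
usual divided power of $i$-restriction. It is an exact functor on graded modules,
and so acts on each $K_\omega$.

\begin{thm}\label{thm-sector}
Let $\omega$ have order $N$. There is an isomorphism
$$K_\omega^*\simeq V(\lambda/N)\otimes\C$$
under which the transpose of $E_i^{(Na)}$ is $f_i^{(a)}$. If $N\nmid a$, then
$E_i^{(a)}$ acts as zero on $K_\omega$.
\end{thm}

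We prove the three theorems together.

\smallskip
Step 1: {\it The period of $L(b)$ is $N(b)$.} Let $N$ be a power of $p$. By
\ref{sec-klr}(d) and \eqref{string}, $L(S_Nb)$ occurs exactly once in
$L(b)^{\circ N}$. So $N$ divides its period, by proposition \ref{prop-lower}.

Conversely, suppose $N$ divides the period of $L(b)$. Let
$\theta_b=f_{i_1}^{(a_1)}f_{i_2}^{(a_2)}\cdots$ be the monomial whose exponents
are the string of $b$. As $\pair{\theta_b}{L(b)}=1$, proposition \ref{prop-upper}
shows that $\theta_b$ is $N$-divisible. So $b\in S_NB$ by \eqref{string}.

\smallskip
Step 2: {\it $J_N$ is spanned by the $P_b$ with $b\notin S_NB$.} It is contained
in this span, by step 1 and proposition \ref{prop-upper}. If $b\notin S_NB$, then
$\theta_b\in J_N$. So by \ref{sec-klr}(d), $\theta_b-P_b$ is a combination of
vectors $P_{b'}$ with $b'\notin S_NB$ and $a(b')>a(b)$. Descending induction on
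the string gives $P_b\in J_N$.

\smallskip
Step 3: {\it The quotient algebra.} The algebra $U_\xi/J_N$ is generated by the
$f_i^{(Na)}$, and by step 2 it is free over $\Z[\xi]$ with basis the $P_{S_Nb}$.
By \eqref{lucas}, the $f_i^{(Na)}$ are the ordinary divided powers of
$f_i^{(N)}$. In \eqref{serre} only the terms with $r=Nr'$ survive, and their
coefficients are
$$(-1)^{r'(N+(N+1)(1-N))}=(-1)^{r'}.$$
So the $f_i^{(N)}$ satisfy the classical Serre relations, and
$f_i^{(a)}\mapsto f_i^{(Na)}$ defines a surjection $U\otimes\Z[\xi]\to U_\xi/J_N$.
Corresponding weight spaces are free of the same rank, so it is an isomorphism.
This proves theorem \ref{thm-frob}(i).

\smallskip
Step 4: {\it The quotient modules.} The map $\Fr$ carries the left ideal defining
$V_\xi(N\lambda)$ onto the one defining $V(\lambda)\otimes\Z[\xi]$. By
\ref{sec-klr}(c), the latter module therefore has as basis the images of the
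$P_b$ with $b\in S_NB\cap B(N\lambda)$. This set contains $S_NB(\lambda)$, and
comparing ranks shows they are equal.

The action of $e_i^{(a)}$ on monomials is determined by three rules: it kills the
highest weight vector if $a>0$, it commutes with $f_j^{(c)}$ for $j\ne i$, and on
vectors of weight $\mu$
$$e_i^{(a)}f_i^{(c)}=\sum_k\qbinom{a-c+\mu_i}{k}f_i^{(c-k)}e_i^{(a-k)}.$$
We check the last rule for the proposed operators on $V(\lambda)$, whose weights
we multiply by $N$. If $a\not\equiv c$ modulo $N$, every term vanishes. If
$a\equiv c\not\equiv0$, both sides vanish by \eqref{lucas}. If $N$ divides $a$
and $c$, then \eqref{lucas} turns it into the classical identity. The other two
rules are clear, and theorem \ref{thm-frob} is proved.

\smallskip
Step 5: {\it Theorem \ref{thm-param}.} Irreducible modules are determined by
their traces. So by lemma \ref{lem-cliff}(ii), $L^\zeta\simeq L$ if and only if
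$\zeta^{s(L)}=1$. Hence the part of $s(L(b))$ prime to $p$ is $s'(b)$. Its
$p$-part is $N(b)$, by lemma \ref{lem-compare} and step 1. Now apply lemma
\ref{lem-cliff}(iii) and (iv).

\smallskip
Step 6: {\it Theorem \ref{thm-sector}.} Choose $\xi$ with $\xi^2=\omega$. The
shift $t$ permutes the $\gcd(d,N(b))$ summands of $L(b)$ cyclically. So
$K_\omega\simeq K\otimes\C/(t-\omega)$ has one basis vector for each $b$ in
$S_NB\cap B(\lambda)=S_NB(\lambda/N)$.

The $\chi_M$ are linear functions on $K_\omega$, and the transpose of
$E_i^{(a)}$ sends $\chi_M$ to $\chi_{f_i^{(a)}M}$. Consider the $\Z/d$-graded
module induced from a summand of $L(b)$, where $b\in S_NB$. With its grading
reduced modulo $N$, its composition factors are all the same graded copy of
$L(b)$. So by proposition \ref{prop-twisted}, the map
$Y\mapsto(M\mapsto\chi_M(Y))$ sends our basis vectors to non-zero multiples of
the functions $\pair{\,\cdot\,}{L(b)}$ on $U_\xi$. By theorem \ref{thm-frob}
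these functions form a basis for the dual of $V(\lambda/N)\otimes\C$. This
finishes the proofs. \qed

\begin{cor}
Let $d$ be a power of $p$ dividing $\lambda$, and $n\ge1$. The number of
irreducible $H_n^{\lambda,d}$-modules is
$$\sum_{N\mid\gcd(d,n)}\phi(N)\,|B(\lambda/N)_{n/N}|,$$
where $\phi$ is Euler's function and the subscript is the height.
\end{cor}

For example, the Hecke algebra of type $D_n$ in characteristic $2$ is
$H_n^{\lambda,2}$, where $\lambda$ is twice a fundamental weight. The irreducible
modules of type $B_n$ which split over it are indexed by the $\ell$-regular
partitions of $n/2$.

\begin{rem}
The two factors in theorem \ref{thm-param} have a common description. View $b$ as
a multisegment, and for each $k$ form the polynomial $\prod(X-i)$, where $i$ runs
over the initial points of the segments of length $k$. Then $s'(b)N(b)$ is the
largest $s$ for which all these polynomials lie in $R[X^s]$.
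\end{rem}

\section{Examples}

In this section we show that theorem \ref{thm-frob} cannot be strengthened in
either of the two obvious ways.

\begin{thm}\label{thm-sharp}
\begin{enumerate}
\item[(i)] Take the Hecke quiver, with any $\ell$. If $N$ is not a power of $p$,
then $J_N$ is not contained in the span of the $P_b$ with $b\notin S_NB$.
\item[(ii)] Let $N=p$. The identity $\Fr(P_{S_pb})=P_b$ fails for some $b$ in
type $A_{19}$ if $p=2$, and hence for the Hecke quiver if $p=2$ and $\ell\ge20$.
For each odd $p$ it fails for a quiver with three vertices.
\end{enumerate}
\end{thm}

If $N$ is not a power of $p$, there is an $a$ with $0<a<N$ and $\binom Na\ne0$ in
$R$. For (i) it is enough to find $b$, and a monomial $M$ with an exponent equal
to $a$, such that $\pair M{L(S_Nb)}$ is a power of $v$.

Write $M_p$ for the monomial obtained from $M$ by multiplying the exponents by
$p$. If the identity in (ii) held for all $b$, we would have
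\begin{equation}\label{naive}
\pair{M_p}{L(S_pb)}|_{v=\xi}=\pair M{L(b)}|_{v=1}.
\end{equation}
We compute such pairings as ranks of multiplication by Euler classes, a method
we take from Williamson \cite{W1,W2}.

\subsection{Quivers with cycles}
Order the vertices. Let $Q_{ij}(x,y)=(x-y)^{m_{ij}}(y-x)^{m_{ji}}$, and for a word
$\nu$ put
$$\epsilon_\nu=\prod_{a<c,\ \nu_a>\nu_c}Q_{\nu_a\nu_c}(x_a,x_c).$$
Let $C$ be the coinvariant algebra for the permutations of variables with the
same letter. If $\nu$ is the word of $M$, let $C_M\subset C$ be the cohomology
ring of the product of partial flag varieties given by the blocks of $M$. Then
$\epsilon_\nu\in C_M$.

\begin{lemma}
There are irreducible $\cR(\beta)$-modules $L(b_\beta)$, with
$b_{N\beta}=S_Nb_\beta$, such that $\pair M{L(b_\beta)}$ is the graded dimension
of $\epsilon_\nu C_M$ up to a power of $v$.
\end{lemma}

\begin{proof}
There is a polynomial representation of $\cR$ in which a crossing of distinct
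letters acts by $s_a$ if it removes an inversion, and by $s_a$ followed by
multiplication by $Q$ if it creates one \cite[\S3.2]{Ro}. Divide it by the
central elements of positive degree, so that each word space becomes $C$. Take
the submodule generated by the space of the increasing word $\nu^0$. By the basis
theorem for $\cR$ its $\nu$-word space is $\epsilon_\nu C$.

Sorting the letters embeds each word space in that of $\nu^0$, which is
irreducible over the nil Hecke algebra. So the submodule is irreducible. If the
sequence $i_1,i_2,\dots$ begins with the vertices in decreasing order, its string
lists the coordinates of $\beta$. Hence $b_{N\beta}=S_Nb_\beta$. Finally, $C$ is
free over $C_M$, of graded rank $\prod[a_j]!$ up to a shift.
\end{proof}

For $\ell<\infty$ number the vertices of a cycle $0<1<\dots<\ell-1$. Take
$\beta=\sum\alpha_i$, and the monomial of weight $N\beta$ with word
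$$0^a1^a\cdots(\ell-1)^a\;0^{N-a}1^{N-a}\cdots(\ell-1)^{N-a}.$$
Here $C_M=H^*(\Gr(a,N)^\ell)$. Up to sign, each edge contributes the class of a
diagonal to $\epsilon_\nu$. So $\epsilon_\nu$ is $\pm\binom Na$ times the class of
a point. This proves (i) for finite $\ell$.

Next let $p$ be odd. Take vertices $1<2<3$, and join $3$ to each of the others by
$p$ arrows. Let $M$ have the word $1\,2\,3\,1\,2\,3^{2p-1}$. Then
$$C_M=R[x_1,x_2,y]/(x_1^2,x_2^2,y^{2p}),\qquad
\epsilon_\nu=\pm(y-x_1)^p(y-x_2)^p=0.$$
So the right side of \eqref{naive} is zero. We show that the left side is
non-zero modulo $1-\xi$, by computing the ungraded rank for $M_p$ modulo $p$.

The ring for $M_p$ is the cohomology of $\Gr(p,2p)^2\times\Gr(p,2p^2)$. As a
module for symmetric polynomials, $H^*(\Gr(p,pk))$ is $\bigwedge^p(R[x]/x^{pk})$.
Write $R[x]/x^{pk}=\bigoplus_{r<p}x^rA$, where $A=R[x^p]/x^{pk}$. This splits the
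exterior power into summands $\bigotimes_r\bigwedge^{\mu_r}A$, with
$\sum\mu_r=p$. The Euler class is a $p$th power, so it preserves the summands,
and its rank on them is unchanged by rotating $\mu$. Modulo $p$ only
$\mu=(1,\dots,1)$ contributes. So we need the rank of multiplication by
$$\prod_{i=1}^{2p}\prod_{j=1}^p(w_j-u_i)
=(w_1\cdots w_p)^{2p}\sum_k(-1)^ke_k(u)\Bigl(\sum_jw_j^{-1}\Bigr)^k$$
on $R[u,w]/(u_i^2,w_j^{2p})$.

A monomial of $(\sum w_j^{-1})^k$ survives only if it involves every $w_j$. As
$(\sum w_j^{-1})^p=\sum w_j^{-p}$ and $p>2$, this forces $k=2p-1$. What remains is
$$\pm\, e_{2p-1}(u)\cdot\sum_jw_j^p\prod_{j'\ne j}w_{j'}^{2p-1}.$$
In their respective variables the two factors generate ideals of dimensions $2$
and $2+p(p-2)$. So the rank is $4$ modulo $p$. This proves (ii) for odd $p$.

\subsection{The linear quiver}
For the quiver $0\to1\to2\to\cdots$, a multisegment $\m$ labels both an
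irreducible $L(\m)$ and a complex representation $x$ of the quiver. A monomial
$M$ defines a variety $F$ of flags of subrepresentations of $x$; we read the word
of $M$ from the top of $x$.

By \cite{Ma}, $\pair M{L(\m)}$ is the graded multiplicity of the parity sheaf of
the orbit of $x$ in the direct image attached to $M$. By \cite[\S3]{JMW} it is
therefore the graded rank of the intersection form on $F$. Suppose $F$ is smooth
and connected, and let $\cN$ be its normal bundle in the preimage of a normal
slice. Then this rank is the graded dimension of $e(\cN)H^*(F;R)$, up to a power
of $v$. The fibre of $\cN$ at a flag consists of the classes in $\Ext^1(x,x)$
represented by cocycles which preserve the flag.

Take
$$\m=n[0,m]+k\sum_{c=1}^m\,[c+1,\,2m+1-c],$$
and let $M$ have the word
$$0^{2a}\;\prod_{c=1}^m\Bigl(c^a\,(c+1)^k(c+2)^k\cdots(2m+1-c)^k\,c^a\Bigr)\;
0^{n-2a}1^{n-2a}\cdots m^{n-2a}.$$
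The first block chooses a quotient $\Pi$ of $\C^n$ of dimension $2a$. The first
block $c^a$ of the $c$th bracket chooses a quotient $\Sigma_c$ of $\Pi$ of
dimension $a$. After the run of blocks of size $k$ the subrepresentation must
vanish at $2m+1-c$, and this forces the run to remove precisely the summand
$k[c+1,2m+1-c]$. All the other steps are forced too, and the argument works in
families. Hence
$$F=\{\C^n\twoheadrightarrow\Pi\twoheadrightarrow\Sigma_c,\ 1\le c\le m\}.$$
The only extensions are those of $[0,m]$ by the other segments, so
$\Ext^1(x,x)=\bigoplus_c\Hom(\C^n,\C^k)$. In a cocycle preserving the flag, the
$c$th component is carried by the arrow $c\to c+1$, and is any map factoring
through $\Sigma_c$. So $\cN=\bigoplus_c\Hom(\Sigma_c,\C^k)$, and
$e(\cN)=\pm\prod_cc_a(\Sigma_c)^k$.

First let $(m,n,k)=(4,2N,N)$, so that $\m\in S_NB$. Both $\dim F$ and the rank of
$\cN$ equal $4aN$. Up to sign, $\int e(\cN)$ counts the subspaces of dimension
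$2a$ in $\C^{2N}$ which meet each of four general $N$-dimensional subspaces in
dimension $a$. These correspond to the $a$-dimensional invariant subspaces of a
general endomorphism of $\C^N$, and there are $\binom Na$ of them. This proves (i)
for $\ell=\infty$.

Finally let $p=2$ and $(m,n,k,a)=(9,7,2,1)$. The rank of $\cN$ is $\dim F-1$. Up
to sign, the integrals of $e(\cN)$ against $c_1(\Pi)$ and $c_1(\Sigma_c)$ are the
Schubert numbers $\sigma_1^{10}=42$ and $\sigma_2\sigma_1^8=28$ on $\Gr(2,7)$.
Both are even, so the right side of \eqref{naive} is zero.

Now double $n$, $k$ and $a$. The quotient $A$ of $H^*(F;R)$ by the annihilator of
$e(\cN)$ has components $A^0,\dots,A^4$, graded by complex degree, and
multiplication makes $A^j$ dual to $A^{4-j}$. Sending every Chern root to $1$
defines a derivation $\partial$ of $H^*(F;R)$, as $n$ is even. It has square zero.
It kills the fourth power $e(\cN)$, and so acts on $A$. All our bundles have even
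rank, so $\partial c_2=c_1$ and $\partial:A^2\to A^1$ is onto. Its transpose
$\partial:A^3\to A^2$ is injective. Therefore $\dim A^2\ge\dim A^1+\dim A^3$. The
left side of \eqref{naive} is a unit times $\sum(-1)^j\dim A^j$, so it is
non-zero provided $A\ne0$.

To see that $A\ne0$, integrate $e(\cN)c_2(\Sigma_1)c_1(\Sigma_2)c_1(\Sigma_3)$.
Pushing forward to $\Gr(4,14)$, we get the coefficient of $s_{(10^4)}$ in the
product of Schur polynomials $s_{33}s_{32}^2s_{22}^6$ in four variables. Put
$Z=s_{32}s_{22}$ and $G=Zs_{22}^2$, and denote coefficients of monomials by
subscripts. Modulo $2$, Weyl's formula for $s_{33}$ shows that our number is
$G_{5543}+G_{6533}+G_{6632}+G_{6542}$. From $s_{22}\equiv m_{22}+m_{211}$ we get
\begin{gather*}
G_{5543}\equiv Z_{4311}+Z_{3330},\qquad G_{6533}\equiv Z_{3321}+Z_{5211},\\
G_{6632}\equiv Z_{3222},\qquad G_{6542}\equiv Z_{3222}+Z_{4410}+Z_{5400}.
\end{gather*}
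From $s_{32}\equiv m_{32}+m_{311}+m_{2111}$ we find that $Z_{3330}$, $Z_{3321}$,
$Z_{5400}$ are odd, and that $Z_{4311}$, $Z_{5211}$, $Z_{4410}$ are even. So the
number is odd. This completes the proof of theorem \ref{thm-sharp}. \qed

\begin{rem}
We have not determined the basis $\{\Fr(P_{S_pb})\}$. We do not know whether it
differs from the $p$-canonical basis for the Hecke quiver when $p$ is odd or
$\ell$ is small.
\end{rem}

\section{The degenerate case}

For $q=1$, \cite{Gr} works with the degenerate affine Hecke algebra and its
cyclotomic quotients, among which are the group algebras of the symmetric groups.
Their modules are those of the quiver Hecke algebras for the quiver with vertex
set $R$ and arrows $i\to i+1$ \cite{BK1,Ro}. Theorem \ref{thm-frob} was proved for
every quiver, so it applies to these algebras as it stands, with $\ell=p$ when
$p>0$. They are not graded by degree in the $X_a$, and so theorems
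\ref{thm-param} and \ref{thm-sector} have no counterpart for them.

\end{document}
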